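# Minimax Richardson Extrapolation with Unknown Convergence Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richardson extrapolation and its probabilistic successors have error guarantees when the orders in a simulator's error expansion are known, which for a complex code they seldom are. This paper determines what can be achieved without that knowledge. For $K$ unknown real orders with given lower bounds, and an arbitrary bound on the remainder, we find the minimax error exactly, for every design and hence for every computational budget. It is the worst-case error of classical Richardson extrapolation with each lower bound used twice, and $2K+1$ simulations attain it, however many discretisation parameters there are. On a geometric design an optimal estimator is the value of a small zero-sum game, which gives a Lipschitz-continuous replacement for the Shanks transformation. On a sparse grid the same estimator matches, up to a constant, any algorithm that is told the orders and the size of the remainder. This requires a logarithmic increase in budget, which we prove necessary. An associated posterior distribution contracts at the optimal polynomial rates, and we obtain its limit law and the asymptotic coverage of its credible intervals.

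## 1 Introduction

Accurate simulation of a continuum model is expensive. Extrapolation reduces the expense by combining coarse runs so that the leading terms of their errors cancel. Let $f(\mathbf x)$ be the output of a simulator whose mesh widths, time steps and tolerances are collected in $\mathbf x=(x_1,\dots,x_d)$, and let $c(\mathbf x)$ be the cost of the run. Oates et al. (2025) posed the problem of estimating the limit $f(\mathbf 0)$ within a budget $C$, with quantified uncertainty, for codes too complicated for their convergence orders to be derived.

When $d=1$ the structure to be exploited is an expansion

$$f(x)=f(0)+\kappa_1x^{\alpha_1}+\dots+\kappa_Kx^{\alpha_K}+\text{remainder}.\tag{1}$$

Corners and singular data make the orders $\alpha_k$ non-integer. They may also lie close together, or coincide and produce logarithms. We ask how accurately $f(\mathbf 0)$ can be found when the orders are unknown, which runs should be performed, and whether the remaining error can be assessed from the data.

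**Extrapolation Methods.** For known orders, Richardson's method removes the $K$ terms in (1) using $K+1$ runs. For unknown orders, the transformation of Shanks (1955) removes them using $2K+1$ runs at geometrically spaced $x$. Its convergence theory concerns one fixed sequence in the limit (Wynn, 1966; Sidi, 2003). It is a rational function of the data with poles, so it has no finite worst-case guarantee. For several parameters, the combination technique (Griebel et al., 1992) can be joined with extrapolation at known orders (Bungartz et al., 1994), and its index set can be optimised for known decay rates (Haji-Ali et al., 2016).

**Statistical Solutions.** Engineering practice estimates a single order and applies a safety factor (Roache, 1994). Bayesian alternatives were developed by Oliver et al. (2014), Tuo et al. (2014) and Bect et al. (2021). Oates et al. (2025) introduced *Gauss–Richardson Extrapolation* (GRE) and proved that it accelerates convergence when a polynomial error bound is supplied. For estimated orders they proved one-sided consistency, but no bound on the extrapolation error. They also showed that GRE credible intervals are not over-confident, and observed that they can be very conservative. Oates et al. (2026) greatly reduced the number of runs needed, for expansions in integer powers indexed by a sparse set.

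**Other Related Work.** On convex symmetric classes, linear non-sequential algorithms are optimal for linear functionals (Traub et al., 1988). Unknown orders destroy convexity. Unions of convex sets were studied by Cai and Low (2004), and our first estimator borrows the min–max aggregation of pairwise linear estimators from Juditsky and Nemirovski (2018). Comparing two filters through their commuting product is an idea from adaptive estimation (Goldenshluger and Nemirovski, 1997; Goldenshluger and Lepski, 2008). Scieur et al. (2016) stabilised vector extrapolation by controlling the size of its weights.

**Our Contribution.** We answer the three questions above as follows.

- The minimax error is found exactly: $K$ unknown orders are precisely as hard as $2K$ known ones (Section 2.1). The result is non-asymptotic and needs no separation of the orders and no condition on the $\kappa_k$. It covers all fixed designs in every dimension, and all sequential designs when $d=1$.
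- On geometric designs a linear programme attains this error (Section 2.2). For convergent expansions with unknown orders it converges exponentially in the budget, which is the optimal order (Section 2.3).
- With several continua, one design and one estimator are simultaneously near-optimal for every summable profile of the remainder. Not knowing which parameter to refine costs a budget factor of exact order $(\log C)^{d-1}$ (Section 2.4).
- A posterior that averages over the unknown orders contracts at the optimal polynomial rates. Its limit is a Student distribution whose scale matches the actual error (Section 2.5).

Section 3 applies the results to the error model that Oates et al. (2025) used for a cardiac simulator, and Section 4 discusses limitations. Proofs are in the appendices.

## 2 Methodology

**Set-Up.** The simulator is a function $f:(0,1]^d\cup\{\mathbf 0\}\to\mathbb R$. An *algorithm with budget $C$* evaluates $f$ at finitely many points of $(0,1]^d$, of total cost at most $C$, and returns a number. It is *sequential* if each point, and the decision to stop, may depend on earlier outputs. Algorithms are deterministic unless called *randomised*, in which case the budget holds for every realisation and error means expected absolute error. The *minimax error* over a class is the infimum, over algorithms, of the worst-case error.

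Throughout we fix $K\ge1$ and lower bounds $\mathbf r\in(0,\infty)^K$ for the orders. All the $r_k$ may equal one small number.

**Notation.** Vector inequalities are componentwise, and $(\boldsymbol\alpha,\boldsymbol\alpha')$ denotes concatenation. For $\boldsymbol\alpha\in(0,\infty)^N$, let $\mathcal M(\boldsymbol\alpha)$ be the $N$-dimensional space spanned by the functions $t^\xi(\log t)^i$, where $\xi$ occurs more than $i$ times in $\boldsymbol\alpha$. Given $0<t_0<\dots<t_N$, there are unique *Richardson weights* $w_j(\boldsymbol\alpha)$ such that

$$\sum_{j=0}^Nw_j(\boldsymbol\alpha)=1,\qquad\sum_{j=0}^Nw_j(\boldsymbol\alpha)g(t_j)=0\quad\text{for all }g\in\mathcal M(\boldsymbol\alpha);$$

see Appendix A. They are unchanged if all the $t_j$ are multiplied by the same factor.

### 2.1 The Exact Minimax Error

Let $b:(0,1]^d\to(0,\infty)$ be arbitrary. Define $\mathcal F(\mathbf r,b)$ as the set of $f$ for which there are $\boldsymbol\alpha\ge\mathbf r$ and a function $g$ such that, for every $\mathbf x\in(0,1]^d$,

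$$|f(\mathbf x)-f(\mathbf 0)-g(\mathbf x)|\le b(\mathbf x)\qquad\text{and}\qquad t\mapsto g(t\mathbf x)\text{ belongs to }\mathcal M(\boldsymbol\alpha).$$

Thus $g$ can be any sum of $K$ homogeneous functions of unknown degrees $\alpha_k\ge r_k$. Examples are sums of $K$ monomials with real exponents, and Taylor polynomials of degree $K$ without constant term. Solver and rounding errors can be included in $b$.

A *ray design* is a set $X$ of $2K+1$ points $\mathbf x_j=t_j\mathbf x$ in $(0,1]^d$ with $t_0<\dots<t_{2K}$. For such a design define

$$S_X[f]:=\inf_{\boldsymbol\alpha\ge\mathbf r}\ \sup_{\boldsymbol\alpha'\ge\mathbf r}\ \sum_{j=0}^{2K}w_j(\boldsymbol\alpha,\boldsymbol\alpha')f(\mathbf x_j),\qquad E(X):=\sum_{j=0}^{2K}|w_j(\mathbf r,\mathbf r)|\,b(\mathbf x_j).\tag{2}$$

Our main result is proved in Appendix B.1. An infimum over the empty set is $+\infty$.

**Theorem 1 (Exact minimax error).**

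(i) *For every ray design $X$ and every $f\in\mathcal F(\mathbf r,b)$, we have $|S_X[f]-f(\mathbf 0)|\le E(X)$.*

(ii) *For every finite design $Y$, the minimax error over $\mathcal F(\mathbf r,b)$ of estimators based on $f|_Y$ is the minimum of $E(X)$ over ray designs $X\subseteq Y$. Hence the minimax error of non-sequential algorithms with budget $C$ is*

$$E^*(C)=\inf\Big\{E(X):X\text{ a ray design},\ \sum_{\mathbf x\in X}c(\mathbf x)\le C\Big\}.\tag{3}$$

(iii) *Let $d=1$, let $b$ and $c$ be positive and continuous, and let $c(x)\to\infty$ as $x\to0$. Then the minimax error of sequential algorithms is also $E^*(C)$.*

The estimator $S_X$ does not involve $b$, so on a given ray design it is exactly minimax for all remainder bounds at once. With fewer than $2K+1$ runs the worst-case error is infinite, and using more than $2K+1$ never improves on (3). Optimal design is therefore a finite-dimensional problem with an explicit objective.

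**Remark 2 (Nonlinearity is essential).** Let $d=1$, fix distinct $x_1,\dots,x_n$, and consider rules $\sum_jv_j(h)f(hx_j)$ with $\sum_jv_j(h)=1$. These include GRE with any data-independent kernel. Such a rule has error $o(h^\alpha)$ on $f(x)=x^\alpha$ for at most $n-1$ values of $\alpha$. Otherwise, invertibility of the matrix $(x_j^{\alpha_k})$ would force all $v_j(h)\to0$.

### 2.2 Extrapolation as a Zero-Sum Game

The optimisation in (2) is not convex, but on a geometric design it can be replaced by a linear programme with no loss. Restricting $f$ to a ray, we may take $d=1$. Fix $q\in(0,1)$ and put $x_j=hq^{-j}$ and $y_j=f(x_j)$. Let $(T\mathbf y)_j=y_{j+1}$ and $\nabla=I-T$. The Richardson step that removes $x^\alpha$ is

$$I+\theta(\alpha)\nabla,\qquad\theta(\alpha):=\frac1{q^{-\alpha}-1}.$$

Define $\bar a_i$, $\omega_j$ and $\Lambda$ by

$$\sum_{i=0}^K\bar a_iu^i=\prod_{k=1}^K\big(1+\theta(r_k)u\big),\qquad\sum_{j=0}^K\omega_ju^j=\sum_{i=0}^K\bar a_i(1+u)^i,\qquad\Lambda=\sum_j\omega_j=\prod_k\big(1+2\theta(r_k)\big).$$

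Let $\mathcal B=\{\mathbf a=(a_0,\dots,a_K):a_0=1,\ |a_i|\le\bar a_i\}$, and associate with $\mathbf a$ the filter $P_{\mathbf a}=\sum_ia_i\nabla^i$. Two players each choose a filter, and the pay-off is the result of applying both. The estimator is the value of this game:

$$V(\mathbf y):=\min_{\mathbf a\in\mathcal B}\max_{\mathbf a'\in\mathcal B}(P_{\mathbf a}P_{\mathbf a'}\mathbf y)_0=\min_{\mathbf a\in\mathcal B}\Big\{(H\mathbf a)_0+\sum_{i=1}^K\bar a_i\,|(H\mathbf a)_i|\Big\},\tag{4}$$

where $H_{ik}=(\nabla^{i+k}\mathbf y)_0$. This is a linear programme in $2K$ variables. The next result is proved in Appendix B.2.

**Theorem 3 (Oracle inequality and stability).** *Let $X=\{x_0,\dots,x_{2K}\}$, let $\mathbf y,\mathbf y'\in\mathbb R^{2K+1}$ and let $\mu\in\mathbb R$. Then*

(i) $\displaystyle|V(\mathbf y)-\mu|\le\min_{\mathbf a\in\mathcal B}\sum_{j=0}^K\omega_j\,|(P_{\mathbf a}\mathbf y)_j-\mu|$;

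(ii) $\displaystyle|V(\mathbf y)-V(\mathbf y')|\le\sum_{j=0}^{2K}|w_j(\mathbf r,\mathbf r)|\,|y_j-y_j'|$, *where* $\sum_j|w_j(\mathbf r,\mathbf r)|u^j=\big(\sum_j\omega_ju^j\big)^2$;

(iii) *if $y_j=f(x_j)$ with $f\in\mathcal F(\mathbf r,b)$, then $|V(\mathbf y)-f(0)|\le E(X)$, so $V$ is exactly minimax on $X$. The bound also holds for complex orders that occur in conjugate pairs and satisfy $\operatorname{Re}\alpha_k\ge r_k$.*

The Shanks transformation returns the $\mu$ that solves $(P_{\mathbf a}\mathbf y)_j=\mu$ for $0\le j\le K$, with $a_1,\dots,a_K$ unconstrained. By (i) it agrees with $V$ whenever the solution $\mathbf a$ lies in $\mathcal B$. By (ii), $V$ has none of its poles.

**Example 4 (Power laws).** Let $b(x)=x^\beta$ and $c(x)=x^{-\gamma}$ with $\beta,\gamma>0$. On the geometric design,

$$E(X)=h^\beta\prod_{k=1}^K\left(\frac{1+q^{r_k-\beta}}{1-q^{r_k}}\right)^2.$$

The worst-case error of Richardson's method with known orders $\mathbf r$ is the same expression without the square. Both give the rate $C^{-\beta/\gamma}$. No algorithm has a better rate, even with known orders, because the functions $\pm C^{-\beta/\gamma}1\{x<C^{-1/\gamma}\}$ vanish at every affordable point.

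**Remark 5 (Unknown $K$ and $\mathbf r$).** Take $q=\frac12$ and $r_k=1/K$, so that $\Lambda\le(4K)^K$. Suppose $f$ has a finite expansion with positive orders and remainder at most $Mx^\beta$. For all large $K$, Theorem 3 bounds the error by $M(4K)^{2K}(4^Kh)^\beta$. Letting $K\to\infty$ slowly as $h\to0$ gives a single estimator with error at most $h^{\beta-o(1)}$ for every such $f$.

### 2.3 Exponential Convergence

When the expansion converges, many runs of bounded cost are better than a few expensive ones. For $\delta>0$ let $\mathcal S_\delta$ consist of the functions

$$f(x)=f(0)+\sum_{k\ge1}\kappa_kx^{\alpha_k},\qquad\sum_k|\kappa_k|\le1,\qquad\alpha_k\ge\delta k.$$

**Theorem 6 (Convergent expansions).** *Let $d=1$ and $c(x)=x^{-\gamma}$. There are $A,A'>0$, depending only on $\delta$ and $\gamma$, such that for large $C$ the minimax error of sequential algorithms over $\mathcal S_\delta$ lies between $e^{-A'C}$ and $e^{-AC}$. The upper bound is attained by $V$. The lower bound holds even if it is known that $\alpha_k=\delta k$.*

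The proof is in Appendix B.3. Together with Theorem 3(ii), it shows that $O(C)$ correct digits in each output suffice.

### 2.4 Optimal Design for Multiple Continua

Refining along a ray refines every parameter at once. When the error has an expansion in each parameter separately, it can be much cheaper to leave the ray. We consider product costs $\prod_ix_i^{-\gamma_i}$. Replacing $x_i^{\gamma_i}$ by $x_i$ only rescales the unknown orders, so in this section

$$c(\mathbf x)=(x_1\cdots x_d)^{-1},\qquad q=\tfrac12.$$

Extend $f$ by zero to the rest of $(0,\infty)^d$. Let $T_i$ double the $i$th argument, and put $\nabla_i=I-T_i$ and $D=\nabla_1\cdots\nabla_d$. For $\mathbf m\in\mathbb N_0^d$ write $|\mathbf m|=\sum_im_i$, $2^{-\mathbf m}=(2^{-m_i})_i$ and $I_{\mathbf m}=\prod_i(2^{-m_i-1},2^{-m_i}]$. We apply (4) to successive levels of the combination technique:

$$z_L:=\sum_{|\mathbf m|\le L}Df(2^{-\mathbf m}),\qquad V_L:=V(z_L,z_{L-1},\dots,z_{L-2K}).$$

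An *admissible filter* is an operator $P=\prod_{k=1}^K(I+\theta(\alpha_k)\nabla_{i_k})$ with $\boldsymbol\alpha\ge\mathbf r$ and $i_k\in\{1,\dots,d\}$. It removes the order $\alpha_k$ in parameter $i_k$. For summable $\varepsilon:\mathbb N_0^d\to[0,\infty)$, let $\mathcal G(P,\varepsilon)$ be the set of $f$, continuous at $\mathbf 0$, such that

$$|DPf|\le\varepsilon(\mathbf m)\quad\text{on }I_{\mathbf m},\text{ for every }\mathbf m.$$

No shape is imposed on $\varepsilon$, so it can be fitted to an individual simulator. Let $e^*(C)$ be the minimax error over this class of randomised sequential algorithms with budget $C$. These algorithms may use $P$ and $\varepsilon$, whereas $V_L$ uses neither.

**Theorem 7 (Simultaneous optimality).** *Let $C\ge1$ and $L=\lfloor\log_2C\rfloor+K$. Then $V_L$ costs at most $2^{K+1}C(L+1)^{d-1}$. For every admissible $P$, every summable $\varepsilon$ and every $f\in\mathcal G(P,\varepsilon)$,*

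$$|V_L-f(\mathbf 0)|\le\Lambda\sum_{|\mathbf m|>L-K}\varepsilon(\mathbf m)\le\Lambda\,e^*(C).$$

*No algorithm that is independent of $\varepsilon$ achieves a constant multiple of $e^*(C)$, for all $\varepsilon$, at cost $o(C\log^{d-1}C)$.*

For example, a product remainder $|DPf(\mathbf x)|\le\prod_ix_i^{\beta_i}$ gives the rate $C^{-\min_i\beta_i}$ up to logarithms. This is the rate of the worst single parameter.

The logarithmic price is already present for ordinary additive remainders. Let $\boldsymbol\alpha^{(i)}$ list the orders that $P$ removes in parameter $i$. Let $\mathcal A(P,\boldsymbol\beta)$ be the set of $f$, continuous at $\mathbf 0$ and bounded by $1$, with the following property. For each $i$ and each value of the other parameters, $x_i\mapsto f(\mathbf x)$ differs from some element of $\mathbb R+\mathcal M(\boldsymbol\alpha^{(i)})$ by at most $x_i^{\beta_i}$.

**Theorem 8 (The price of not knowing what to refine).** *Let $s>0$, and let $U$ be a non-empty, bounded, relatively open subset of $\{\boldsymbol\beta\in(0,\infty)^d:\sum_i\beta_i^{-1}=s^{-1}\}$. As $C\to\infty$, the minimax error of randomised sequential algorithms is of exact order*

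(i) *$C^{-s}$ over a single class $\mathcal A(P,\boldsymbol\beta)$ with $\boldsymbol\beta\in U$;*

(ii) *$(C/\log^{d-1}C)^{-s}$ over the union of these classes for all admissible $P$ and all $\boldsymbol\beta\in U$.*

*The rate in (ii) is attained by $V_L$ with the largest affordable $L$.*

These results are proved in Appendices B.4 and B.5.

### 2.5 Uncertainty Quantification

Fix $n\ge K+2$ and put $\nu=n-K-1$. The data $y_0,\dots,y_{K+n-1}$ may be either $y_j=f(hq^{-j})$ or $y_j=z_{L-j}$. We model the filtered values $(P_{\mathbf a}\mathbf y)_j$, $0\le j<n$, as independent $N(\mu,\sigma^2)$ variables, where $\mu$ represents $f(\mathbf 0)$. This is a Gaussian autoregression across fidelities. Put

$$\rho(\mathbf a,\mu)^2:=\sum_{j=0}^{n-1}\big((P_{\mathbf a}\mathbf y)_j-\mu\big)^2.$$

We use the quasi-likelihood $\sigma^{-n}\exp(-\rho^2/2\sigma^2)$, which omits a Jacobian depending only on $\mathbf a$. With flat priors on $\mathbf a\in\mathcal B$, $\mu$ and $\log\sigma$, integrating out $\sigma$ gives

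$$\Pi(\mathrm d\mathbf a,\mathrm d\mu)\propto\rho(\mathbf a,\mu)^{-n}\,\mathrm d\mathbf a\,\mathrm d\mu\qquad\text{on }\mathcal B\times\mathbb R.$$

If $\rho$ has zeros, they all have the same $\mu$, by (8) below. The posterior for $\mu$ is then defined as the point mass at that value.

**Theorem 9 (Posterior contraction).** *For all data, all $\mu^*\in\mathbb R$ and all $t\ge1$,*

$$\Pi\Big(|\mu-\mu^*|>2\Lambda t\min_{\mathbf a\in\mathcal B}\rho(\mathbf a,\mu^*)\Big)\le n2^n\,t^{-\nu}.$$

For $\mu^*=f(\mathbf 0)$, the minimum is at most $\sqrt n\,\Lambda\max_jb(hq^{-j})$ on $\mathcal F(\mathbf r,b)$. By (5) below, it is at most $\sqrt n\sum_{|\mathbf m|>L-n}\varepsilon(\mathbf m)$ on $\mathcal G(P,\varepsilon)$. The posterior therefore contracts at the optimal rates of Example 4 and Theorem 8(ii).

Coverage requires a further assumption, since $f$ could change at fidelities that have not been observed. It is enough that the expansion continues beyond its $K$th term. Write $\mathsf t_\nu$ for a Student variable with $\nu$ degrees of freedom.

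**Theorem 10 (Calibration).** *Let $x_j=hq^{-j}$ and let $h\to0$, possibly along a sequence, with $n$ fixed.*

(i) *Suppose that $y_j=f(\mathbf 0)+g(x_j)+O(h^\beta)$, where $g\in\mathcal M(\boldsymbol\alpha)$ and $\boldsymbol\alpha\in[\min_kr_k,\beta)^J$. Suppose that $K<J<n$ and that no shorter tuple represents $g$. Then, for all small $h$,*

$$\min\big\{\Pi(\mu<f(\mathbf 0)),\ \Pi(\mu>f(\mathbf 0))\big\}\ge\pi_0,$$

*where $\pi_0>0$ depends only on $n$, $q$ and $\mathbf r$.*

(ii) *Suppose that $y_j=f(\mathbf 0)+\sum_{k=1}^{K+1}\kappa_kx_j^{\alpha_k}+o(h^{\alpha_{K+1}})$, with all $\kappa_k\ne0$, $\alpha_1<\dots<\alpha_{K+1}$, and $\alpha_k>r_k$ for $k\le K$. Then there is a constant $A\ne0$ such that, under $\Pi$,*

$$\frac{\mu-f(\mathbf 0)}{Ah^{\alpha_{K+1}}}\longrightarrow\tau_n+\mathsf t_\nu\qquad\text{in total variation.}$$

*The shift $\tau_n\ge0$ is given by (9) and depends only on $n$, $q$ and the orders. With $\lambda=q^{\alpha_{K+1}}$,*

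$$\lim_{n\to\infty}\tau_n^2=\frac{1+\lambda}{1-\lambda}.$$

Part (i) gives one credible level whose equal-tailed intervals eventually contain the truth for every such simulator, including those with logarithmic terms. Part (ii) identifies the actual error in units of the posterior scale. If $\lambda\le\frac12$, the limiting shift lies in $(1,\sqrt3]$. For $n$ large and then $h$ small, the nominal 95% interval therefore contains $f(\mathbf 0)$ without any safety factor, and its width is comparable to the error of its midpoint. The proofs are in Appendices B.6 and B.7.

## 3 Case Study: An Additive Error Model

For their cardiac simulator, Oates et al. (2025) adopted a model of the form

$$f(\mathbf x)=f(\mathbf 0)+(\sigma_1x_1^{p_1}+\dots+\sigma_dx_d^{p_d})\,\psi(\mathbf x),$$

with a tensor-product kernel for $\psi$. The $p_i$ were estimated and allowed to be fractional, which is outside the scope of their acceleration theorems.

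Assume only that $p_i\ge r$ for a known $r\in(0,1]$, and that $\partial^{\mathbf k}\psi$ is continuous on $[0,1]^d$ for all $\mathbf k\le(s,\dots,s)$, where $s\in\mathbb N$. Let $c(\mathbf x)=\prod_ix_i^{-\gamma_i}$ and $\gamma=\max_i\gamma_i$.

**Proposition 11.**

(i) *With $K=ds$ and $r_k=r$, the estimator $V$ on the diagonal uses $2ds+1$ runs and has error $O(h^{s+\min_ip_i})$.*

(ii) *With $K=d(2s-1)$ and $r_k=r/\gamma$, the estimator $V_L$ has error $O(C^{-s/\gamma})$ at budget $C$, up to a power of $\log C$.*

Part (i) gains the same $s$ orders that GRE is proved to gain when the error bound is a known polynomial. Its rate in terms of cost is $C^{-(s+\min_ip_i)/\sum_i\gamma_i}$, which deteriorates as parameters are added. The exponent in (ii) depends only on the most expensive parameter. The proof is in Appendix B.8.

## 4 Discussion

Unknown convergence orders have a definite price. They raise the number of runs from $K+1$ to $2K+1$ and, in the setting of Example 4, square the error constant. They do not change the optimal rate. Unknown relative importance of the parameters is more costly, by a logarithmic factor in the budget.

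Several questions remain open. The exact constant has not been found for randomised algorithms, or for sequential ones when $d>1$. Section 2.4 assumes a known cost of product form. Theorem 10 is asymptotic for each fixed simulator and gives no uniform threshold for $h$. Finally, the constants can grow exponentially with $K$, as Theorem 1 and Example 4 show they must on a geometric design. No numerical experiments are reported here, and the practical choice of $K$ deserves empirical study.

## References

Bect, J., Zio, S., Perrin, G., Cannamela, C. and Vazquez, E. (2021). On the quantification of discretization uncertainty: comparison of two paradigms. arXiv:2103.14559.

Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* 12.

Borwein, P. and Erdélyi, T. (1995). *Polynomials and Polynomial Inequalities*. Springer.

Bungartz, H.-J., Griebel, M. and Rüde, U. (1994). Extrapolation, combination, and sparse grid techniques for elliptic boundary value problems. *Comput. Methods Appl. Mech. Engrg.* 116.

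Cai, T. T. and Low, M. G. (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. *Ann. Statist.* 32.

Goldenshluger, A. and Lepski, O. (2008). Universal pointwise selection rule in multivariate function estimation. *Bernoulli* 14.

Goldenshluger, A. and Nemirovski, A. (1997). Adaptive de-noising of signals satisfying differential inequalities. *IEEE Trans. Inform. Theory* 43.

Griebel, M., Schneider, M. and Zenger, C. (1992). A combination technique for the solution of sparse grid problems. In *Iterative Methods in Linear Algebra*. North-Holland.

Haji-Ali, A.-L., Nobile, F., Tamellini, L. and Tempone, R. (2016). Multi-index stochastic collocation for random PDEs. *Comput. Methods Appl. Mech. Engrg.* 306.

Juditsky, A. and Nemirovski, A. (2018). Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355.

Oates, C. J., Karvonen, T., Teckentrup, A. L., Strocchi, M. and Niederer, S. A. (2025). Probabilistic Richardson extrapolation. *J. R. Stat. Soc. B* 87. arXiv:2401.07562.

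Oates, C. J., Howey, R. and Karvonen, T. (2026). Sparse probabilistic Richardson extrapolation. arXiv:2604.02072.

Oliver, T. A., Malaya, N., Ulerich, R. and Moser, R. D. (2014). Estimating uncertainties in statistics computed from direct numerical simulation. *Phys. Fluids* 26.

Pólya, G. and Szegő, G. (1976). *Problems and Theorems in Analysis II*. Springer.

Roache, P. J. (1994). Perspective: a method for uniform reporting of grid refinement studies. *J. Fluids Eng.* 116.

Scieur, D., d'Aspremont, A. and Bach, F. (2016). Regularized nonlinear acceleration. *Adv. Neural Inf. Process. Syst.* 29.

Shanks, D. (1955). Non-linear transformations of divergent and slowly convergent sequences. *J. Math. and Phys.* 34.

Sidi, A. (2003). *Practical Extrapolation Methods*. Cambridge University Press.

Traub, J. F., Wasilkowski, G. W. and Woźniakowski, H. (1988). *Information-Based Complexity*. Academic Press.

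Tuo, R., Wu, C. F. J. and Yu, D. (2014). Surrogate modeling of computer experiments with different mesh densities. *Technometrics* 56.

Wynn, P. (1966). On the convergence and stability of the epsilon algorithm. *SIAM J. Numer. Anal.* 3.

## Appendix A: Exponential Sums and Richardson Weights

We use two classical facts (Pólya and Szegő, 1976, Part V, Problems 75 and 77). Let $\xi_1<\dots<\xi_l$ be real, and let $p_1,\dots,p_l$ be real polynomials, not all zero.

**(A1)** If $\deg p_i<n_i$, then $\sum_ip_i(u)e^{\xi_iu}$ has fewer than $\sum_in_i$ real zeros.

**(A2)** If the $p_i$ are constants, the number of real zeros, counted with multiplicity, is at most the number of sign changes in $p_1,\dots,p_l$.

Let $\boldsymbol\alpha\in(0,\infty)^N$. By (A1) with $u=\log t$, interpolation from $\mathcal M(\boldsymbol\alpha)$ at $N$ distinct positive points is uniquely solvable. So is interpolation from $\mathbb R+\mathcal M(\boldsymbol\alpha)$ at $N+1$ points. Hence the Richardson weights exist and are unique.

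The divided differences of $\xi\mapsto t^\xi$ on the initial segments of $\boldsymbol\alpha$ form a basis of $\mathcal M(\boldsymbol\alpha)$ that is jointly continuous in $(\boldsymbol\alpha,t)$. This gives a third fact.

**(A3)** Let $g\in\mathcal M(\boldsymbol\alpha)$, let $\eta>0$, and fix a compact subset of $(0,\infty)$. For every $\boldsymbol\alpha'$ close enough to $\boldsymbol\alpha$, some element of $\mathcal M(\boldsymbol\alpha')$ is within $\eta$ of $g$ on that set.

The next lemma is a variant of the comparison theorems for Descartes systems (Borwein and Erdélyi, 1995, Chapter 3).

**Lemma 12.** *If $\mathbf 0<\boldsymbol\alpha'\le\boldsymbol\alpha$, then $0<(-1)^jw_j(\boldsymbol\alpha)\le(-1)^jw_j(\boldsymbol\alpha')$ for every $j$.*

*Proof.* Suppose a non-zero function $\xi\mapsto\sum_{j=0}^Nu_jt_j^\xi$ has $N$ real zeros, counted with multiplicity. By (A2) it has no others, and the $u_j$ alternate strictly in sign. Since $t_0$ is the smallest node, $u_0$ has the sign of the function near $-\infty$.

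The function $W(\xi)=\sum_jw_j(\boldsymbol\alpha)t_j^\xi$ vanishes at the entries of $\boldsymbol\alpha$, with multiplicity, and $W(0)=1$. It is therefore positive on $(-\infty,0]$, which proves the first inequality.

For the second it suffices to change one entry, say $\alpha_N'<\alpha_N$. Define $\widetilde W$ from $\boldsymbol\alpha'$ in the same way. Put $Z=\widetilde W-W$ and $\Omega(\xi)=\prod_{k<N}(\alpha_k-\xi)$.

The analytic function $W/\Omega$ is positive at $0$ and vanishes only at $\alpha_N$, while $\widetilde W/\Omega$ vanishes at $\alpha_N'$. Hence $Z/\Omega$ is negative at $\alpha_N'$, and in particular $Z\not\equiv0$. Since $Z$ has the $N$ zeros $0,\alpha_1,\dots,\alpha_{N-1}$, the only real zero of $Z/\Omega$ is a simple zero at $0$. Thus $Z>0$ on $(-\infty,0)$, and its coefficients $w_j(\boldsymbol\alpha')-w_j(\boldsymbol\alpha)$ have signs $(-1)^j$. ∎

## Appendix B: Proofs of the Main Results

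### B.1 Proof of Theorem 1

**Part (i).** Let $\boldsymbol\alpha^*$ be the orders of $f$. For every $\boldsymbol\alpha\ge\mathbf r$, the weights $w_j(\boldsymbol\alpha^*,\boldsymbol\alpha)=w_j(\boldsymbol\alpha,\boldsymbol\alpha^*)$ sum to one and annihilate $\mathcal M(\boldsymbol\alpha^*)$. By Lemma 12,

$$\Big|\sum_jw_j(\boldsymbol\alpha^*,\boldsymbol\alpha)f(\mathbf x_j)-f(\mathbf 0)\Big|\le\sum_j|w_j(\boldsymbol\alpha^*,\boldsymbol\alpha)|\,b(\mathbf x_j)\le E(X).$$

Choosing $\boldsymbol\alpha^*$ in the infimum in (2) gives $S_X[f]\le f(\mathbf 0)+E(X)$. Choosing it in the supremum gives $S_X[f]\ge f(\mathbf 0)-E(X)$.

**A claim used for both lower bounds.** *Let $Y$ be a finite subset of one ray, and let $\Delta>0$ be smaller than $E(X)$ for every ray design $X\subseteq Y$. Then some $g\in\mathcal M(\mathbf r,\mathbf r)$, viewed as a function on the ray, satisfies $|\Delta-g|<b$ on $Y$.*

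If $|Y|\le2K$, interpolate the constant $\Delta$. If $|Y|=2K+1$, write $w_j=w_j(\mathbf r,\mathbf r)$. The restriction of $\mathcal M(\mathbf r,\mathbf r)$ to $Y$ has dimension $2K$, so it is the hyperplane $\{\mathbf u:\sum_jw_ju_j=0\}$. This contains the vector

$$u_j=\Delta-\frac{\Delta}{E(Y)}\operatorname{sign}(w_j)\,b(\mathbf x_j),$$

which has the required property. For larger $Y$, each point imposes a convex constraint on the $2K$-dimensional space $\mathcal M(\mathbf r,\mathbf r)$. Any $2K+1$ of these constraints can be met together, so by Helly's theorem they all can.

**Part (ii).** The upper bound is (i). For the lower bound, take any $\Delta>0$ below the stated minimum. Apply the claim on each of the finitely many rays that meet $Y$.

By (A3), the strict inequalities can be preserved with $\mathcal M(\boldsymbol\alpha^+,\boldsymbol\alpha^-)$ in place of $\mathcal M(\mathbf r,\mathbf r)$. Here $\boldsymbol\alpha^\pm\ge\mathbf r$ are close to $\mathbf r$, are the same for all these rays, and have $2K$ distinct entries between them. On each of these rays split $g=g^++g^-$ with $g^\pm\in\mathcal M(\boldsymbol\alpha^\pm)$. Set $g^\pm=0$ on the other rays and at $\mathbf 0$. Then

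$$f^\pm=\pm\big\{\Delta-2g^\pm-(\Delta-g)1_Y\big\}$$

both belong to $\mathcal F(\mathbf r,b)$. Both equal $g^--g^+$ on $Y$, while $f^\pm(\mathbf 0)=\pm\Delta$. Any estimator errs by at least $\Delta$ on one of them.

**Part (iii).** The data must now be chosen before the design is known. Fix $0<\Delta<E^*(C)$.

By the assumptions on $c$, affordable designs have boundedly many points, all in some interval $[x_*,1]$ with $x_*>0$. For each length, the affordable tuples form a compact set. By the claim, this set is covered by the open sets $\{Y:|\Delta-g|<b-2\eta\text{ on }Y\}$, indexed by $g\in\mathcal M(\mathbf r,\mathbf r)$ and $\eta>0$. Hence there are $\eta>0$ and finitely many $g_i\in\mathcal M(\mathbf r,\mathbf r)$ such that every affordable $Y$ admits an index $i$ with $|\Delta-g_i|<b-2\eta$ on $Y$.

By (A3), choose $\boldsymbol\alpha>\mathbf r$ with distinct entries such that each $g_i$ is within $\eta$, on $[x_*,1]$, of a function $\sum_k(u_{ik}+v_{ik}\log x)x^{\alpha_k}$. For $B>0$ put

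$$f_B(x)=B\sum_kx^{\alpha_k},\qquad G_i^\pm(x)=\sum_k(B\mp u_{ik})\,x^{\alpha_k\mp v_{ik}/B}.$$

Uniformly on $[x_*,1]$,

$$G_i^\pm(x)=f_B(x)\mp\sum_k(u_{ik}+v_{ik}\log x)x^{\alpha_k}+O(B^{-1}).$$

Fix $B$ so large that, for every $i$, the orders of $G_i^\pm$ exceed $\mathbf r$ and $|f_B\mp g_i-G_i^\pm|\le2\eta$ on $[x_*,1]$.

Run the algorithm on $f_B\in\mathcal F(\mathbf r,b)$. Let $Y$ be the design it selects, and let $i$ be a corresponding index. Define $f^\pm=f_B$ on $Y$ and $f^\pm=\pm\Delta+G_i^\pm$ elsewhere. On $Y$,

$$|f^\pm\mp\Delta-G_i^\pm|\le|\Delta-g_i|+2\eta<b,$$

so $f^\pm\in\mathcal F(\mathbf r,b)$. The algorithm selects the same points and returns the same number for $f^+$, $f^-$ and $f_B$. Since $f^\pm(0)=\pm\Delta$, its worst-case error is at least $\Delta$. ∎

### B.2 Proof of Theorem 3

The coefficient of $T^j$ in $P_{\mathbf a}$ is $(-1)^j\sum_ia_i\binom ij$. For $\mathbf a\in\mathcal B$ its modulus is at most $\omega_j$, and for $\bar{\mathbf a}$ it equals $(-1)^j\omega_j$. The filters commute and fix constants. Hence, for $\mathbf a^*,\mathbf a\in\mathcal B$,

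$$|(P_{\mathbf a^*}P_{\mathbf a}\mathbf y)_0-\mu|=\big|\big(P_{\mathbf a}(P_{\mathbf a^*}\mathbf y-\mu)\big)_0\big|\le\sum_j\omega_j\,|(P_{\mathbf a^*}\mathbf y)_j-\mu|.$$

Either player in (4) may choose $\mathbf a^*$, which proves (i).

The operator $I+\theta(\alpha)\nabla$ lowers the degree of the polynomial $p$ in $x^\alpha p(\log x)$. Therefore $\prod_k(I+\theta(\alpha_k)\nabla)$ annihilates $\mathcal M(\boldsymbol\alpha)$. In particular, the coefficients of $P_{\bar{\mathbf a}}^2$ are the $w_j(\mathbf r,\mathbf r)$, which gives the generating function in (ii). Their moduli dominate those of the coefficients of every product $P_{\mathbf a}P_{\mathbf a'}$. The bound in (ii) thus holds for each pay-off, and so for the value of the game.

If $\operatorname{Re}\alpha_k\ge r_k$, then $|\theta(\alpha_k)|\le\theta(r_k)$. It follows that $\prod_k(I+\theta(\alpha_k)\nabla)=P_{\mathbf a}$ for some $\mathbf a\in\mathcal B$. By (i), $V$ returns $f(0)$ on the data $f(0)+g(x_j)$ whenever $g\in\mathcal M(\boldsymbol\alpha)$. Now (ii) gives (iii). ∎

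### B.3 Proof of Theorem 6

Take $r_k=\delta k$ and $q=e^{-1/(2K)}$, so that the design lies in $[h,eh]$. Then $\theta(r_k)\le2K/(\delta k)$. With $B=e(1+4/\delta)$,

$$\Lambda\le\prod_{k=1}^K\frac Kk\Big(1+\frac4\delta\Big)\le B^K.$$

Every $f\in\mathcal S_\delta$ lies in $\mathcal F(\mathbf r,x^{\delta K})$, so Theorem 3 bounds the error by $\Lambda^2(eh)^{\delta K}$. Define $h$ by $B^2(eh)^\delta=e^{-1}$, which makes $eh<1$. The error is then at most $e^{-K}$, at cost at most $(2K+1)h^{-\gamma}$. Since $h$ does not depend on $K$, the upper bound follows.

For the lower bound, let an algorithm select $x_1,\dots,x_N$ when $f=0$. The functions $\pm\prod_j(x_j^\delta-x^\delta)/2$ belong to $\mathcal S_\delta$, with $\alpha_k=\delta k$, and vanish at these points. The budget gives $N\le C$ and $\sum_j\log(1/x_j)\le C/\gamma$. Their values at $0$ therefore have modulus at least $\exp\{-(\log2+\delta/\gamma)C\}$. ∎

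### B.4 Proof of Theorem 7

**Upper bound.** Only the points $2^{-\mathbf m}$ with $|\mathbf m|\le L$ are used. They cost at most $\sum_{l\le L}2^l(l+1)^{d-1}\le2^{L+1}(L+1)^{d-1}$, which gives the stated cost.

For any array $u$ on $\mathbb Z^d$ that vanishes outside $\mathbb N_0^d$, and any coordinate vector $\mathbf e_i$,

$$\sum_{|\mathbf m|\le l}u(\mathbf m-\mathbf e_i)=\sum_{|\mathbf m|\le l-1}u(\mathbf m).$$

Thus each $T_i$ acts on $y_j=z_{L-j}$ as $T$. Let $\mathbf a\in\mathcal B$ satisfy $P_{\mathbf a}=\prod_k(I+\theta(\alpha_k)\nabla)$. Then $(P_{\mathbf a}\mathbf y)_j=\sum_{|\mathbf m|\le L-j}DPf(2^{-\mathbf m})$.

The sum of $DPf(2^{-\mathbf m})$ over $\{0,\dots,N\}^d$ telescopes to $Pf(2^{-N},\dots,2^{-N})$, which tends to $f(\mathbf 0)$. By absolute convergence,

$$f(\mathbf 0)=\sum_{\mathbf m}DPf(2^{-\mathbf m}),\qquad|(P_{\mathbf a}\mathbf y)_j-f(\mathbf 0)|\le\sum_{|\mathbf m|>L-j}\varepsilon(\mathbf m).\tag{5}$$

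Theorem 3(i) now gives the first inequality.

**Lower bound.** Identify arrays on $\mathbb N_0^d$ with functions that are constant on each cell $I_{\mathbf m}$. With $\lambda=2^{-\alpha}$, the factor $I+\theta(\alpha)\nabla_i=(I-\lambda T_i)/(1-\lambda)$ has inverse $(1-\lambda)\sum_{j\ge0}\lambda^jT_i^j$. This inverse preserves summability and the total sum.

For an array $u$ with $|u|\le\varepsilon$, define

$$f_u=\sum_{\mathbf m'\le\mathbf m}(P^{-1}u)(\mathbf m')\quad\text{on }I_{\mathbf m},\qquad f_u(\mathbf 0)=\sum_{\mathbf m}u(\mathbf m).$$

Then $f_u$ is continuous at $\mathbf 0$ and $DPf_u=u$, so $\pm f_u\in\mathcal G(P,\varepsilon)$.

Say that $\mathbf x$ *reaches* $\mathbf m$ if $\mathbf x\le2^{-\mathbf m}$. This requires $c(\mathbf x)\ge2^{|\mathbf m|}$. We have $f_u(\mathbf x)=0$ unless $\mathbf x$ reaches an index in the support of $u$. For $u(\mathbf m)=\varepsilon(\mathbf m)1\{|\mathbf m|>L-K\}$, the functions $\pm f_u$ therefore vanish at all affordable points. Hence $e^*(C)\ge f_u(\mathbf 0)$, which is the second inequality.

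**Necessity of the logarithm.** A point of $I_{\mathbf m'}$ reaches exactly the indices $\mathbf m\le\mathbf m'$. If $|\mathbf m'|=l+k$ with $k\ge0$, it costs at least $2^{l+k}$ and reaches at most $(k+1)^{d-1}\le A_d2^k$ indices with $|\mathbf m|=l$, where $A_d$ depends only on $d$. Consequently

$$\text{a design of cost }C'\text{ reaches at most }A_dC'2^{-l}\text{ indices with }|\mathbf m|=l.\tag{6}$$

Let $\varepsilon$ be the indicator of a single $\mathbf m$ with $|\mathbf m|=l$. By (5), $f(\mathbf 0)=DPf(2^{-\mathbf m})$ on $\mathcal G(P,\varepsilon)$. This can be computed at cost at most $2^{l+d}$, so $e^*(2^{l+d})=0$.

An algorithm with zero error on $\pm f_\varepsilon$ must reach $\mathbf m$ almost surely when it observes only zeros. If it is independent of $\varepsilon$, it must do so for all $\binom{l+d-1}{d-1}$ choices of $\mathbf m$. By (6), its cost is at least a constant multiple of $2^ll^{d-1}$. ∎

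### B.5 Proof of Theorem 8

**Upper bounds.** Let $f\in\mathcal A(P,\boldsymbol\beta)$, and let $P_i$ collect the factors of $P$ that act on $x_i$. If $2^{K+1}x_i\le1$, then $\nabla_iP_i$ annihilates the expansion in $x_i$, leaving remainders of size at most $(2^{K+1}x_i)^{\beta_i}$. Otherwise $|f|\le1\le(2^{K+1}x_i)^{\beta_i}$. The remaining factors are bounded operators that leave $x_i$ unchanged. Therefore

$$|\nabla_iPf(\mathbf x)|\le Ax_i^{\beta_i},\qquad|DPf(\mathbf x)|\le A\min_ix_i^{\beta_i},$$

with $A$ uniform over admissible $P$ and $\boldsymbol\beta\in U$.

For (i), take $m_i=\lceil sl/\beta_i\rceil$, so that $l\le|\mathbf m|\le l+d$. The estimator $Pf(2^{-\mathbf m})$ costs $O(2^l)$. Sum the first bound along a monotone lattice path from $\mathbf m$ to $(N,\dots,N)$ and let $N\to\infty$. This shows that its error is $O(2^{-sl})$.

For (ii), apply Theorem 7 with $\varepsilon(\mathbf m)=A2^{-\max_i\beta_im_i}$. If $|\mathbf m|>l$, then $\max_i\beta_im_i\ge s|\mathbf m|>sl$. Suppose this maximum lies in $[sl+k,sl+k+1)$, where $k\in\mathbb N_0$. The numbers $(sl+k+1)/\beta_i-m_i$ are then positive and sum to less than $(k+1)/s$. There are at most $(1+(k+1)/s)^d$ such $\mathbf m$, so

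$$\sum_{|\mathbf m|>l}\varepsilon(\mathbf m)\le A2^{-sl}\sum_{k\ge0}2^{-k}\Big(1+\frac{k+1}s\Big)^d=O(2^{-sl}).$$

The largest affordable $L$ satisfies $2^L\asymp C/\log^{d-1}C$, which gives the stated rate.

**Lower bounds.** For every $\mathbf m$ and $P$, the two functions

$$\pm2^{-\max_i\beta_im_i}\,1\{\mathbf x\le2^{-\mathbf m}\}$$

belong to $\mathcal A(P,\boldsymbol\beta)$. For (i), take $m_i=\lceil sl/\beta_i\rceil$ with the least $l$ such that $2^l>C$. No affordable point reaches $\mathbf m$, and the amplitude is of order $C^{-s}$.

For (ii), consider the indices with $|\mathbf m|=l$ and $(sl/m_i)_i\in U$. Since $U$ is relatively open, there are at least $\eta l^{d-1}$ of them for large $l$, where $\eta>0$. Take the least $l$ with $\eta l^{d-1}2^l\ge2A_dC$, so that $2^l\asymp C/\log^{d-1}C$.

Run a randomised algorithm on $f=0$. By (6), one of these indices is reached with probability at most $\frac12$. On the complementary event, the algorithm returns the same number for the two functions above with $\beta_i=sl/m_i$. Its expected error on one of them is at least $2^{-sl-1}$. ∎

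### B.6 Proof of Theorem 9

Let $Q$ be a polynomial in $T$ of degree less than $n$ that fixes constants. Commutativity gives

$$\mu-\mu'=\big(P_{\mathbf a}(Q\mathbf y-\mu')\big)_0-\big(Q(P_{\mathbf a}\mathbf y-\mu)\big)_0.\tag{7}$$

Taking $Q=P_{\mathbf a'}$ with $\mathbf a'\in\mathcal B$ yields

$$|\mu-\mu'|\le\Lambda\{\rho(\mathbf a,\mu)+\rho(\mathbf a',\mu')\}.\tag{8}$$

Let $\rho_0$ be the minimum of $\rho$ over $\mathcal B\times\mathbb R$. If $\rho_0=0$, the result follows from (8). Otherwise, by (8) and $\rho_0\le\min_{\mathbf a}\rho(\mathbf a,\mu^*)$, it suffices to bound $\Pi(\rho>t\rho_0)$.

We use a dilation argument familiar from the theory of convex measures (Borell, 1974). Let $v(u)$ be the $(K+1)$-dimensional volume of $\{\rho\le u\}$, so that $0<v(2\rho_0)<\infty$. The function $\rho$ is convex. For $u\ge\rho_0$, contraction by the factor $\rho_0/u$ about a minimiser therefore maps $\{\rho\le u\}$ into $\{\rho\le2\rho_0\}$. Hence $v(u)\le(u/\rho_0)^{K+1}v(2\rho_0)$, and

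$$\int_{\rho>t\rho_0}\rho^{-n}\le\int_{t\rho_0}^\infty nu^{-n-1}v(u)\,\mathrm du\le\frac n\nu\,\rho_0^{-n}t^{-\nu}v(2\rho_0).$$

The normalising constant is at least $(2\rho_0)^{-n}v(2\rho_0)$. Dividing proves the result. ∎

### B.7 Proof of Theorem 10

**Part (i).** We first show that $h^\beta=o(\rho_0)$, with $\rho_0$ as in Appendix B.6. For $u\in\mathcal M(\boldsymbol\alpha)$ put

$$\|u\|_*^2=\min_{m\in\mathbb R}\sum_{j=0}^{n-1}\big(u(q^{-j})-m\big)^2.$$

Since $n>J$, (A1) shows that this is a norm. Let $T$ act on functions by $Tu(x)=u(x/q)$. By minimality of $\boldsymbol\alpha$, a polynomial in $T$ that annihilates $g$ must vanish at all the $q^{-\alpha_k}$, with multiplicity. As $J>K$, no $P_{\mathbf a}$ does so. Compactness gives $\min_{\mathbf a\in\mathcal B}\|P_{\mathbf a}g\|_*>0$.

Choose $\beta'\in(\max_k\alpha_k,\beta)$. The dilation $u\mapsto u(\cdot/h)$ has norm $O(h^{-\beta'})$ on $\mathcal M(\boldsymbol\alpha)$. Hence, for some $\eta>0$ and uniformly in $(\mathbf a,\mu)$,

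$$\rho(\mathbf a,\mu)\ge\|(P_{\mathbf a}g)(h\,\cdot)\|_*-O(h^\beta)\ge\eta h^{\beta'}-O(h^\beta).$$

This proves $h^\beta=o(\rho_0)$.

Now apply (7) with $\mu'=f(\mathbf 0)$ and $Q=\prod_{k\le J}(I+\theta(\alpha_k)\nabla)$. The moduli of the coefficients of $Q$ sum to at most $\Gamma=(1+2\theta(\min_kr_k))^{n-1}$. For small $h$ and all $(\mathbf a,\mu)$,

$$|\mu-f(\mathbf 0)|\le\Gamma\rho(\mathbf a,\mu)+O(h^\beta)\le2\Gamma\rho(\mathbf a,\mu).$$

Let $m_{\mathbf a}$ be the mean of the $n$ filtered values. Conditionally on $\mathbf a$, the posterior law of $\mu$ is that of

$$m_{\mathbf a}+\frac{\rho(\mathbf a,m_{\mathbf a})}{\sqrt{n(n-1)}}\,\mathsf t_{n-1}.$$

Apply the preceding inequality at $\mu=m_{\mathbf a}$. Each side of $f(\mathbf 0)$ then has conditional probability at least $\pi_0=\mathbb P(\mathsf t_{n-1}>2n\Gamma)$. Integrating over $\mathbf a$ completes this part.

**Part (ii).** We have $P_{\mathbf a}x^\alpha=\chi_{\mathbf a}(\alpha)x^\alpha$, where $\chi_{\mathbf a}(\alpha)=\sum_ia_i(1-q^{-\alpha})^i$. Let $\mathbf a^*$ be the filter that removes $\alpha_1,\dots,\alpha_K$. It is interior to $\mathcal B$ because $\alpha_k>r_k$. Moreover,

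$$\eta_h:=\kappa_{K+1}\chi_{\mathbf a^*}(\alpha_{K+1})h^{\alpha_{K+1}}\ne0.$$

Introduce the coordinates

$$u_0=\frac{\mu-f(\mathbf 0)}{\eta_h},\qquad u_k=-\frac{\kappa_k\chi_{\mathbf a}(\alpha_k)h^{\alpha_k}}{\eta_h}\quad(1\le k\le K).$$

The numbers $1-q^{-\alpha_k}$ are distinct and non-zero, so this affine change of variables is invertible. It satisfies $\|\mathbf a-\mathbf a^*\|=O(h^{\alpha_{K+1}-\alpha_K})\|\mathbf u\|$. In particular, the domain of $\mathbf u$ eventually contains any given bounded set.

Put $\mathbf v_0=\mathbf 1\in\mathbb R^n$ and $\mathbf v_k=(q^{-j\alpha_k})_{0\le j<n}$. Uniformly on the domain,

$$\frac{\rho(\mathbf a,\mu)}{|\eta_h|}=\Big\|\mathbf v_{K+1}-\sum_{k=0}^Ku_k\mathbf v_k\Big\|+o(1)\,(1+\|\mathbf u\|).$$

The vectors $\mathbf v_0,\dots,\mathbf v_{K+1}$ are independent because $n\ge K+2$. The first term on the right is therefore at least a constant multiple of $1+\|\mathbf u\|$. Since $(1+\|\mathbf u\|)^{-n}$ is integrable on $\mathbb R^{K+1}$, dominated convergence shows that the posterior of $\mathbf u$ converges in total variation. The limiting density is proportional to $\|\mathbf v_{K+1}-\sum_ku_k\mathbf v_k\|^{-n}$.

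Let a tilde denote projection onto the orthogonal complement of $\mathbf v_1,\dots,\mathbf v_K$. Integrating out $u_1,\dots,u_K$ leaves a density proportional to $\|\tilde{\mathbf v}_{K+1}-u_0\tilde{\mathbf v}_0\|^{-(\nu+1)}$. This is a Student law with $\nu$ degrees of freedom. Its ratio of location to scale is $\sqrt\nu\cot\phi$, where $\phi$ is the angle between $\tilde{\mathbf v}_{K+1}$ and $\tilde{\mathbf v}_0$.

Let $\mathbf o_1,\dots,\mathbf o_{K+1}$ be the Gram–Schmidt orthonormalisation of $\mathbf v_1,\dots,\mathbf v_{K+1}$. Choosing the sign of $A$ to make the shift non-negative, we obtain the stated limit with

$$\tau_n^2=\nu\cot^2\phi=\frac{\nu\,\langle\mathbf 1,\mathbf o_{K+1}\rangle^2}{n-\sum_{k=1}^{K+1}\langle\mathbf 1,\mathbf o_k\rangle^2}.\tag{9}$$

Finally let $n\to\infty$. After reversing the coordinates, $\mathbf v_k$ is proportional to $(\lambda_k^j)_{j<n}$, where $\lambda_k=q^{\alpha_k}$. These vectors, padded with zeros, converge in $\ell^1$ to linearly independent sequences. Hence the $\mathbf o_k$ converge in $\ell^1$ to the orthonormalisation of those sequences. Up to sign, the limits are the Taylor coefficients of the classical Takenaka–Malmquist functions

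$$\frac{\sqrt{1-\lambda_k^2}}{1-\lambda_k\zeta}\prod_{i<k}\frac{\zeta-\lambda_i}{1-\lambda_i\zeta}.$$

Evaluating at $\zeta=1$ gives $\langle\mathbf 1,\mathbf o_k\rangle^2\to(1+\lambda_k)/(1-\lambda_k)$. Since $\nu/n\to1$, the limit of (9) is as claimed. ∎

### B.8 Proof of Proposition 11

The function $t\mapsto\psi(t,\dots,t)$ is a polynomial of degree less than $s$ plus $O(t^s)$. On the diagonal, $f$ therefore has an expansion with the $ds$ orders $p_i+j$, for $0\le j<s$, and remainder $O(t^{s+\min_ip_i})$. Theorem 3 gives (i).

For (ii) we work in the original variables, in which $T_i$ multiplies $x_i$ by $2^{1/\gamma_i}$. Let $P_i$ remove the powers $1,\dots,s-1$ and $p_i,\dots,p_i+s-1$ of $x_i$. After rescaling, all these orders are at least $r/\gamma$, so $P=P_1\cdots P_d$ is admissible.

Apply Taylor's formula with integral remainder to $\psi$ in each variable in turn. This writes $f$ as a finite sum of terms

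$$\Big(\prod_{i\in J}x_i^{\xi_i}\Big)\,u\big((x_i)_{i\notin J}\big),\qquad J\subseteq\{1,\dots,d\},\qquad|u|\le A\prod_{i\notin J}x_i^s,$$

where each $\xi_i$ is zero or one of the powers removed by $P_i$.

For $i\in J$, the function $\nabla_iP_i(x_i^{\xi_i}1\{x_i\le1\})$ is bounded and vanishes near zero, so it is $O(x_i^s)$. For $i\notin J$, the operator $\nabla_iP_i$ preserves the bound on $u$ up to a constant. Thus $DPf=O(\prod_ix_i^s)$.

In the rescaled variables this bound is $O(2^{-s|\mathbf m|/\gamma})$ on $I_{\mathbf m}$. Theorem 7 gives error $O(L^{d-1}2^{-sL/\gamma})$ at cost $O(2^LL^{d-1})$, which proves (ii). ∎
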